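\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On zonotopes and blown-up minimal toric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 14M25; Secondary 14C20}
\keywords{Toric surfaces, Cox rings, zonotopes}

\begin{document}

\begin{abstract}
We give a short elementary proof of a theorem of Laface and Ugaglia:
blowing up a general point of a minimal toric surface of Picard rank two
yields a surface with finitely generated Cox ring. The proof is a division
algorithm for Laurent polynomials supported in a rectangle, and it also
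exhibits the generators.
\end{abstract}

\maketitle

\section*{Introduction}

The Cox ring of a complete toric surface $\mathbb P$ is a polynomial ring,
but finite generation can be lost after blowing up a single general point
$e\in\mathbb P$. This already happens for weighted projective
planes~\cite{gk}, and in higher Picard rank the pseudoeffective cone of
${\rm Bl}_e\mathbb P$ need not even be polyhedral~\cite{cltu}. Call
$\mathbb P$ {\em minimal} if all of its curves have non-negative
self-intersection. The purpose of this note is to give an elementary proof
of the following result of Laface and Ugaglia.

\begin{introthm}
\label{thm:main}
If $\mathbb P$ is a minimal toric surface of Picard rank two, then
${\rm Bl}_e\mathbb P$ has a finitely generated Cox ring. Moreover, this
ring is generated in multiplicity one.
\end{introthm}

The first assertion is~\cite[Thm.~1]{lu}. It is proved there by computing
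the effective cone with continued fractions, showing that the extremal nef
classes are semiample by means of theorems of Nakamaye and Zariski, and
applying the criterion of Hu and Keel. The second assertion was obtained
later, in characteristic zero, in~\cite[Cor.~4]{lu2}. It is deduced there
from a criterion valid for all projective toric surfaces, which rests on a
study of normal cones and on the theorem of H\`a and Morales~\cite{hm} on
the analytic spread of codimension two lattice ideals.

Our proof gives both assertions at once and uses none of these tools.
Sections of a divisor on ${\rm Bl}_e\mathbb P$ are Laurent polynomials
which are supported in a rectangle and vanish to a given order $m$ at $e$.
We show that they are linear combinations of products of $m$ binomials and
a monomial, each product being supported in the same rectangle. To do so we
rescale the rectangle to a square and take a shortest lattice vector $w$.
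After subtracting suitable products, a section becomes divisible by
$\chi^w-1$, and induction on $m$ applies. The only thing to check is that
the products we need fit in the square (Lemma~\ref{lem:fit}).

Some ingredients have appeared before. Restricting sections to a divisor,
lifting them and dividing is a standard way of finding generators of Cox
rings, see for instance~\cite{ct}. Curves of the form $\chi^w=1$ and their
relation with lattice width are central in~\cite{lu}. Haase, K\"uronya and
Walter~\cite{hkw} use zonotopes inside a polygon, that is products of
binomials, to study orders of vanishing at $e$ and Seshadri constants. What
is new here, as far as we know, is Lemma~\ref{lem:fit} and the resulting
direct proof that such products span all the sections.

Section~\ref{sec:pre} fixes the notation and describes the Cox ring in terms
of Laurent polynomials. Section~\ref{sec:rec} contains the lemma on
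zonotopes and the division algorithm. In Section~\ref{sec:min} we deduce
Theorem~\ref{thm:main} and list the generators in an example.

\section{Preliminaries}
\label{sec:pre}

We work over an algebraically closed field $k$ of any characteristic. Let
$\mathbb P$ be a complete toric surface with character lattice $M$. Let
$v_1,\dots,v_r$ be the primitive generators of the rays of its fan, in
cyclic order, and let $D_1,\dots,D_r$ be the corresponding invariant
curves. Using the torus action, we take $e$ to be the identity of the torus.

A Laurent polynomial $g=\sum c_p\chi^p\in k[M]$ is {\em supported} in a
subset $\Delta\subseteq M_{\mathbb R}$ if $c_p=0$ for all $p\notin\Delta$.
For $m\in\mathbb Z$ we put
\[
 V(\Delta,m):=\{g\in k[M]\,:\, g\text{ is supported in }\Delta
 \text{ and }{\rm mult}_e(g)\geq m\}.
\]
An invariant Weil divisor $D=\sum d_jD_j$ has the polygon
\[
 \Delta_D:=\{p\in M_{\mathbb R}\,:\,\langle p,v_j\rangle\geq -d_j
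 \text{ for all }j\},
\]
and its sections are the Laurent polynomials supported in $\Delta_D$. The
Cox ring of $\mathbb P$ is $R=k[T_1,\dots,T_r]$, and such a section
$g=\sum c_p\chi^p$ corresponds to its {\em homogenization}
\[
 g^D:=\sum_p c_p\prod_j T_j^{\langle p,v_j\rangle+d_j}\in R,
\]
see~\cite[\S4.3 and \S5.4]{cls}. Clearly $g^Dh^{D'}=(gh)^{D+D'}$.

Let $\pi\colon{\rm Bl}_e\mathbb P\to\mathbb P$ be the blow-up and $E$ its
exceptional curve. Since $e$ is a smooth point, we have
${\rm Cl}({\rm Bl}_e\mathbb P)={\rm Cl}(\mathbb P)\oplus\mathbb ZE$, and the
space of sections of $\pi^*D-mE$ is $V(\Delta_D,m)$. This gives the usual
description of the Cox ring (compare~\cite[Prop.~5.2]{hkl}):
\begin{equation}
\label{eq:cox}
 \mathcal R({\rm Bl}_e\mathbb P)
 ={\rm span}_k\{g^Dt^{-m}\,:\, D\text{ invariant},\ m\in\mathbb Z,\
 g\in V(\Delta_D,m)\}\subseteq R[t^{\pm1}].
\end{equation}
Here $t$ is the section defining $E$, and the terms with $m\leq0$ span
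$R[t]$.

\begin{definition}
The ring $\mathcal R({\rm Bl}_e\mathbb P)$ is {\em generated in
multiplicity one} if it is generated over $R[t]$ by elements $ft^{-1}$ with
$f\in R$.
\end{definition}

\section{Lattice rectangles}
\label{sec:rec}

In this section $M\subseteq\mathbb Z^2$ is any sublattice of rank two. A
{\em rectangle} is a subset $[a,a']\times[b,b']$ of $\mathbb R^2$, where
$a\leq a'$ and $b\leq b'$ are integers.

\subsection{Zonotopes}
Given $z,u_1,\dots,u_n\in M$, consider the {\em zonotope}
\[
 Z(z;u_1,\dots,u_n):=z+[0,u_1]+\dots+[0,u_n].
\]
The product $\chi^z\prod_i(\chi^{u_i}-1)$ is supported in it and vanishes
to order at least $n$ at $e$.

\begin{lemma}
\label{lem:fit}
For every rectangle $\Delta$ there is a surjective homomorphism
$\ell\colon M\to\mathbb Z$ with the following property. If
$p,p'\in\Delta\cap M$ and $n:=\ell(p')-\ell(p)>0$, then $\Delta$ contains a
zonotope $Z(z;u_1,\dots,u_n)$ with $\ell(z)=\ell(p)$ and $\ell(u_i)=1$ for
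all $i$.
\end{lemma}

\begin{proof}
If $\Delta$ is a segment or a point, we take $\ell$ constant on $\Delta$ and
there is nothing to prove. Otherwise, after multiplying the two coordinates
by positive integers, we can assume that $\Delta$ is a square
$[a,a+L]\times[b,b+L]$.

Let $w$ be a shortest non-zero vector of $M$ for the norm $\max(|x|,|y|)$.
Up to changing the signs of the coordinates, $w=(-\alpha,\beta)$ with
$\alpha,\beta\geq0$. Let $\ell$ be the positive multiple of
$\beta x+\alpha y$ which maps $M$ onto $\mathbb Z$, so that $\ell(w)=0$.
Call $u\in M$ a {\em step} if $\ell(u)=1$. We claim that
\begin{equation}
\label{eq:step}
 \text{if a step $(x,y)$ satisfies $y<\beta$, then $x\geq\beta>0$.}
\end{equation}
Indeed $\beta x+\alpha y>0$ and $y<\beta$ exclude $\beta=0$. Adding a
non-negative multiple of $w$ does not increase $x$, so we can assume
$0\leq y<\beta$. Then $\beta x>-\alpha y\geq-\alpha\beta$ gives
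$x>-\alpha$. If we also had $x<\beta$, the step would be shorter than $w$.
This proves the claim.

Consider the tuples $(z;u_1,\dots,u_n)$, with $z\in M$ and steps
$u_i=(x_i,y_i)$, such that $\ell(z)=\ell(p)$ and both $z$ and
$z':=z+\sum u_i$ lie in $\Delta$. Such tuples exist: take $z=p$, choose
$n-1$ steps arbitrarily, and define the last one by $z'=p'$. Call
$\max(-x,0)+\max(-y,0)$ the {\em defect} of a step $(x,y)$. It is a
non-negative integer, so we can fix a tuple for which the sum of the
defects is minimal. We show that its zonotope $Z$ lies in $\Delta$.

If all the defects vanish, then $Z$ lies in the rectangle with opposite
corners $z$ and $z'$, and we are done. Otherwise, up to renumbering the
steps and exchanging the coordinates (which exchanges $\alpha$ and $\beta$,
once $w$ is replaced by $-w$), we have $y_1<0$. Applying~\eqref{eq:step} to
$u_1+w=(x_1-\alpha,y_1+\beta)$ we get $\beta>0$ and $x_1>\alpha$. Hence
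$u_1+w$ has smaller defect than $u_1$, and minimality has two consequences.
\begin{enumerate}
\item[(i)] {\em We have $y_i<\beta$ for all $i$.} Otherwise $i\neq1$, the
defect of $u_i-w=(x_i+\alpha,y_i-\beta)$ is at most that of $u_i$, and we
could replace $u_1,u_i$ by $u_1+w,u_i-w$.
\item[(ii)] {\em Neither $z-w$ nor $z'+w$ lies in $\Delta$.} Otherwise we
could replace $u_1$ by $u_1+w$, moving either $z$ to $z-w$ or $z'$ to
$z'+w$.
\end{enumerate}

Write $z=(\xi,\eta)$ and $z'=(\xi',\eta')$. By (i) and~\eqref{eq:step} we
have $x_i\geq\beta$ for all $i$. Thus on $Z$ the first coordinate ranges
over $[\xi,\xi']\subseteq[a,a+L]$, and $n\beta\leq L$. Since
$\xi'-\xi\geq x_1>\alpha$, the first coordinates of $z-w$ and $z'+w$ also
lie in $[\xi,\xi']$. Therefore (ii) means that
\[
 \eta<b+\beta,\qquad \eta'>b+L-\beta.
\]
Let $Y$ be the sum of the positive $y_i$. From $y_1<0$ and (i) we get
$Y\leq(n-1)\beta\leq L-\beta$. So on $Z$ the second coordinate ranges over
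$[\eta'-Y,\eta+Y]\subseteq[b,b+L]$.
\end{proof}

\subsection{Products of binomials}
We can now run the division algorithm.

\begin{proposition}
\label{prop:span}
For every rectangle $\Delta$ and every $m\geq0$, the space $V(\Delta,m)$ is
spanned by the products
\begin{equation}
\label{eq:prod}
 \chi^z\prod_{i=1}^m(\chi^{u_i}-1)
 \qquad\text{with}\qquad Z(z;u_1,\dots,u_m)\subseteq\Delta.
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $m$, the case $m=0$ being clear. Let $m>0$, let $\ell$
be as in Lemma~\ref{lem:fit} and let $w$ generate its kernel. The ring
homomorphism
\[
 \varphi\colon k[M]\to k[s^{\pm1}],\qquad \chi^p\mapsto s^{\ell(p)}
\]
has kernel $\langle\chi^w-1\rangle$ and maps the ideal of $e$ into
$\langle s-1\rangle$.

Let $g\in V(\Delta,m)$ and suppose that $\varphi(g)\neq0$, with lowest
exponent $c$ and highest exponent $c+n$. Both exponents are values of
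$\ell$ on $\Delta\cap M$, and $n\geq m$ because $(s-1)^m$ divides
$\varphi(g)$. Keeping only the first $m$ of the vectors $u_i$ given by
Lemma~\ref{lem:fit}, we obtain a product $h$ of the form~\eqref{eq:prod}
with $\varphi(h)=s^c(s-1)^m$. After subtracting a scalar multiple of $h$
from $g$, all the exponents of $\varphi(g)$ lie in $[c+1,c+n]$. Repeating
this finitely many times, we reduce to the case $\varphi(g)=0$.

Then $g=(\chi^w-1)g'$, and we can assume $g'\neq0$. Multiplicities and
Newton polygons are additive under multiplication, so
$g'\in V(\Delta',m-1)$, where $\Delta'$ is the rectangle
$\Delta\cap(\Delta-w)$. By induction $g'$ is a linear combination of
products of a monomial and $m-1$ binomials, whose zonotopes $Z'$ lie in
$\Delta'$. Since $Z'+[0,w]\subseteq\Delta$, multiplying by $\chi^w-1$
finishes the proof.
\end{proof}

\section{Minimal toric surfaces}
\label{sec:min}

From now on $\mathbb P$ is minimal of Picard rank two, so that its fan has
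four rays. It is well known that
\[
 v_3=-v_1,\qquad v_4=-v_2.
\]
To see this, take indices modulo $4$ and choose $p\in M$ with
$\langle p,v_{j-1}\rangle=0$ and $\langle p,v_j\rangle>0$. Intersecting
${\rm div}(\chi^p)$ with $D_j$ gives
$\langle p,v_j\rangle D_j^2+\langle p,v_{j+1}\rangle D_j\cdot D_{j+1}=0$, so
$\langle p,v_{j+1}\rangle\leq0$. In other words the angle from $v_{j-1}$ to
$v_{j+1}$, through $v_j$, is at least a half turn. The angles for $j$ and
$j+2$ add up to a full turn, so both are half turns.

We identify $M$ with a sublattice of $\mathbb Z^2$ by means of
$p\mapsto(\langle p,v_1\rangle,\langle p,v_2\rangle)$. The polygon of
$D=\sum d_jD_j$ then becomes
\[
 \Delta_D=[-d_1,d_3]\times[-d_2,d_4],
\]
which is either empty or a rectangle.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $u\in M$ put $A_u:=\sum_j\max(-\langle u,v_j\rangle,0)D_j$. The polygon
of $A_u$ is the smallest rectangle containing $[0,u]$. Thus the binomial
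\[
 f_u:=(\chi^u-1)^{A_u}\in R
\]
is defined, and $f_ut^{-1}\in\mathcal R({\rm Bl}_e\mathbb P)$.

By~\eqref{eq:cox} and Proposition~\ref{prop:span}, the Cox ring is spanned
by $R[t]$ and by the elements $h^Dt^{-m}$, where $m>0$ and $h$ is a
product~\eqref{eq:prod} whose zonotope lies in $\Delta_D$. The minimum of
$\langle\,\cdot\,,v_j\rangle$ on this zonotope is
$\langle z,v_j\rangle-\sum_i\max(-\langle u_i,v_j\rangle,0)$, and it is at
least $-d_j$. Hence $z\in\Delta_{D'}$, where $D':=D-\sum_iA_{u_i}$, and
\[
 h^Dt^{-m}=(\chi^z)^{D'}\prod_{i=1}^m(f_{u_i}t^{-1}),
 \qquad (\chi^z)^{D'}\in R.
\]
Therefore the Cox ring is generated by $T_1,\dots,T_4$, $t$ and the elements
$f_ut^{-1}$. By Hilbert's basis theorem, finitely many of the $f_u$ generate
the ideal $\langle f_u\,:\,u\in M\rangle$ of $R$, so finitely many of the
$f_ut^{-1}$ suffice.
\end{proof}

\begin{remark}
\label{rem:gen}
The last step can be made explicit. Suppose that the smallest rectangle
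containing $[0,u]$ contains a point $u'\in M$ other than $0$ and $u$.
Homogenizing the identity
\[
 \chi^u-1=(\chi^{u'}-1)+\chi^{u'}(\chi^{u-u'}-1)
\]
shows that $f_u\in\langle f_{u'},f_{u-u'}\rangle$, and both $u'$ and $u-u'$
are shorter than $u$ for the norm $|x|+|y|$. So we only need, up to sign,
the vectors $u\neq0$ whose rectangle meets $M$ in $\{0,u\}$. Their
coordinates have absolute value at most $q:=|\det(v_1,v_2)|$, because
$q\mathbb Z^2\subseteq M$.
\end{remark}

\begin{example}
Take $v_1=(1,0)$ and $v_2=(2,5)$, so that
$M=\{(x,y)\in\mathbb Z^2\,:\,y\equiv2x\bmod5\}$. Up to sign, the vectors of
Remark~\ref{rem:gen} are $(5,0)$, $(3,1)$, $(1,2)$, $(0,5)$, $(2,-1)$ and
$(1,-3)$. The Cox ring of ${\rm Bl}_e\mathbb P$ is thus generated by
$T_1,\dots,T_4$, $t$ and the six elements $ft^{-1}$, where $f$ is one of
\[
\begin{array}{lll}
 T_1^5-T_3^5,\quad & T_1^3T_2-T_3^3T_4,\quad & T_1T_2^2-T_3T_4^2,\\[1mm]
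 T_2^5-T_4^5, & T_1^2T_4-T_2T_3^2, & T_1T_4^3-T_2^3T_3.
\end{array}
\]
\end{example}

\begin{thebibliography}{9}

\bibitem{cltu}
A.-M.~Castravet, A.~Laface, J.~Tevelev and L.~Ugaglia,
{\em Blown-up toric surfaces with non-polyhedral effective cone},
J. Reine Angew. Math. {\bf 800} (2023), 1--44.

\bibitem{ct}
A.-M.~Castravet and J.~Tevelev,
{\em Hilbert's 14th problem and Cox rings},
Compos. Math. {\bf 142} (2006), 1479--1498.

\bibitem{cls}
D.~A.~Cox, J.~B.~Little and H.~K.~Schenck,
{\em Toric varieties},
Graduate Studies in Mathematics, vol.~124, American Mathematical Society,
2011.

\bibitem{gk}
J.~L.~Gonz\'alez and K.~Karu,
{\em Some non-finitely generated Cox rings},
Compos. Math. {\bf 152} (2016), 984--996.

\bibitem{hm}
M.~L.~H\`a and M.~Morales,
{\em Fiber cone of codimension 2 lattice ideals},
Comm. Algebra {\bf 37} (2009), 1--31.

\bibitem{hkw}
C.~Haase, A.~K\"uronya and L.~Walter,
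{\em Toric Newton--Okounkov functions with an application to the
rationality of certain Seshadri constants on surfaces},
arXiv:2008.04018 (2020).

\bibitem{hkl}
J.~Hausen, S.~Keicher and A.~Laface,
{\em Computing Cox rings},
Math. Comp. {\bf 85} (2016), 467--502.

\bibitem{lu}
A.~Laface and L.~Ugaglia,
{\em On blowing up minimal toric surfaces},
arXiv:2403.05942 (2024).

\bibitem{lu2}
A.~Laface and L.~Ugaglia,
{\em Multiplicity-one Cox rings of toric point blow-ups},
arXiv:2608.25554 (2026).

\end{thebibliography}

\end{document}
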